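\documentclass[prd,amsmath,amssymb,nofootinbib]{revtex4-2}

\begin{document}

\title{Semiclassical instability of warp drives in $3+1$ dimensions, in every Hadamard state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In $1+1$ dimensions the renormalized stress-energy tensor (RSET) of a quantum field grows exponentially at the front wall of a superluminal warp drive. In higher dimensions the curved wall deflects almost all light rays, and it has been argued that this keeps the accumulated energy finite. We prove that it does not, unless the radius of curvature of the front tip is very small. We treat a minimally coupled scalar field of any mass on an axisymmetric bubble, with no dimensional reduction. Let $\kappa$ be the surface gravity and $R$ the radius of curvature of the front tip. In $3+1$ dimensions, if $\kappa R>4/3$, the renormalized energy in any neighborhood of the tip becomes positive and grows exponentially, with exponent at least $2\kappa-\sqrt{\kappa^2+4\kappa/R}$. This holds in every Hadamard state, however the bubble was created. For every value of $\kappa R$, the renormalized square of a sufficiently high derivative of the field grows exponentially, so none of these bubbles admits a stationary Hadamard state.
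\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Alcubierre's warp drive \cite{alcubierre} is a bubble that carries an almost flat region through flat spacetime at an arbitrary speed $v_0$. Once the speed is constant, the metric in comoving coordinates is ($c=\hbar=1$)
\begin{equation}\label{eq:metric}
ds^2=-dt^2+[dx-v(x,y)\,dt]^2+|dy|^2 ,\qquad y\in\mathbb{R}^n .
\end{equation}
The physical case is $n=2$, but we allow any $n\ge1$. A spherical bubble has $v=v_0[f(\sqrt{x^2+|y|^2})-1]$, with $f$ decreasing from $1$ to $0$.

Such a geometry needs exotic matter \cite{pfenning}. A separate question is whether it can survive the presence of quantum fields when $v_0>1$. Hiscock \cite{hiscock} found a divergent renormalized stress-energy tensor (RSET) at the horizons of an eternal bubble in $1+1$ dimensions. Finazzi, Liberati and Barcel\'o \cite{flb} considered a bubble created from flat spacetime. For a massless field initially in vacuum, they found an energy density growing as $e^{2\kappa t}$ at the front wall, $\kappa$ being the surface gravity. Their calculation is also two dimensional, and they expected its main features to persist in $3+1$ dimensions. Later calculations, for dispersive fields \cite{coutant} and for the related problem of transient inner horizons \cite{carballo}, again use two-dimensional models.

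The higher-dimensional problem was taken up by Barcel\'o, Boyanov, Garay, Mart\'in-Mart\'inez and S\'anchez Vel\'azquez \cite{aero}, who reached the opposite conclusion. They showed that a convex bubble produces an infinite blueshift only at its front tip, and only for a set of rays of measure zero. From an estimate based on these rays they argued that the accumulated energy is finite, and that warp drives in $2+1$ or more dimensions are likely to be stable. To our knowledge, the late-time RSET has been neither computed nor shown to grow in any dimension above two (see \cite{jusufi} for a recent discussion). For four-dimensional black holes, state-independent divergences at Cauchy horizons are known \cite{hwz,hintz}, with a coefficient that is evaluated numerically \cite{hkz}. That analysis uses a Killing horizon and separation of variables, neither of which is available for a convex bubble.

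In this paper we obtain a lower bound on the exact RSET. Let $R$ be the radius of curvature of the surface $v=-1$ at the front tip, and put
\begin{equation}\label{eq:lambda}
\lambda=\tfrac12\Big(\sqrt{\kappa^2+4\kappa/R}-\kappa\Big).
\end{equation}
Let $E(T)$ be the renormalized energy density seen by freely falling observers, averaged with a fixed smooth weight over a region that contains the tip, around the time $T$. We prove that, \emph{if $\kappa>n\lambda$, then in every Hadamard state $E(T)\to+\infty$ and}
\begin{equation}\label{eq:main}
\liminf_{T\to\infty}\frac{\ln E(T)}{T}\ \ge\ \kappa-n\lambda .
\end{equation}
In $3+1$ dimensions the condition is $\kappa R>4/3$, which thin-walled bubbles satisfy by a wide margin. There is no genericity assumption, and the surface gravities of the two tips may be equal.

The proof shows that regularity of the state at the rear tip forces the modes at the front tip to be excited. An incompatibility between two horizons was used by Kay and Wald \cite{kaywald} to exclude invariant Hadamard states on Schwarzschild--de Sitter spacetime, and our argument is a quantitative relative of theirs. We also borrow Unruh's continuation of modes across a horizon \cite{unruh}, the use of the short-distance behavior of the state by Fredenhagen and Haag \cite{fh}, Fewster's derivation of quantum energy inequalities \cite{fewster}, and the classical methods of progressing waves and beams \cite{friedlander,sbierski}. The new steps are a lower bound for classical waves that holds at arbitrarily late times in spite of the deflection, and its transfer to an arbitrary quantum state.

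Section~\ref{sec:causal} gives the assumptions on the geometry and its causal properties. In Sec.~\ref{sec:waves} we follow a classical wave from the rear tip to the front wall. In Sec.~\ref{sec:rset} we derive Eq.~\eqref{eq:main}, together with two results for sharper tips, and in Sec.~\ref{sec:summary} we discuss them. The approximate solutions used along the way are constructed in two appendices.

\section{Causal structure of a superluminal bubble}\label{sec:causal}

\subsection{The geometry}\label{sec:geometry}

We assume that the metric is Eq.~\eqref{eq:metric} for $t>0$. The earlier history matters only through the state that it prepares. The assumptions on $v$ are the following.
\begin{enumerate}
\item[(a)] The function $v\le0$ is smooth, and it is bounded together with each of its derivatives. It depends on $y$ only through $|y|$ and is nonincreasing in $|y|$.
\item[(b)] The speed of right-going light on the axis, $V(x)=1+v(x,0)$, is positive between two simple zeros $x_1<x_2$. We write $V'(x_1)=\kappa_1>0$ and $V'(x_2)=-\kappa<0$.
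\end{enumerate}
The points $(x_1,0)$ and $(x_2,0)$ are the rear and front tips. Near the axis
\begin{equation}
v=V(x)-1-\tfrac12 b(x)|y|^2+O(|y|^4),\qquad b\ge0,\qquad b(x_2)=\kappa/R=\lambda^2+\kappa\lambda .
\end{equation}
A flat tip, with $R=\infty$ and $\lambda=0$, is allowed. For a spherical bubble, $R$ is the radius of the sphere $v=-1$.

When constructing classical solutions we use Eq.~\eqref{eq:metric} for all real $t$, as an auxiliary device. The quantum field is used only for $t>0$. We fix a unit of length, and from now on $C$ and $c$ denote positive constants that do not depend on any time variable.

\subsection{Barriers for causal curves}\label{sec:barriers}

A future-directed causal curve obeys $(\dot x-v)^2+|\dot y|^2\le1$, so $\dot x\le V(x)$. If $\bar x(t)$ solves $d\bar x/dt=V(\bar x)$, no such curve can leave the region $x\le\bar x(t)$. This applies to the planes $x=x_1$ and $x=x_2$, and to the level sets of
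\begin{equation}
u=t-x_*(x),\qquad dx_*=dx/V .
\end{equation}
We set $u=+\infty$ for $x\le x_1$ and $u=-\infty$ for $x\ge x_2$. The constant in $x_*$ is fixed by $e^{-\kappa x_*}/(x_2-x)\to1$ as $x\to x_2$.

Signals from the interior are in fact confined behind a curved surface through the front tip \cite{clark,natario}. We need an accurate one-sided approximation to it. With $\varrho=|y|$ and $N\ge2$, let
\begin{equation}
\eta_N=x_2-\tfrac12\lambda\varrho^2+\sum_{l=2}^N e_l\,\varrho^{2l},\qquad
\mathcal H=v(\eta_N,\varrho)+\sqrt{1+\eta_N'^{\,2}} .
\end{equation}
The terms of order $\varrho^0$ and $\varrho^2$ in $\mathcal H$ vanish. The coefficient of $\varrho^{2l}$ is $-(\kappa+2l\lambda)e_l$ plus terms involving only earlier coefficients. We can therefore arrange that $\mathcal H=-\varrho^{2N}+O(\varrho^{2N+2})$. Then $\mathcal H\le0$ and $\eta_N>x_1$ on some interval $[0,\varrho_0]$.

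Choose a smooth $\vartheta(\varrho)\le\varrho_0$ that equals $\varrho$ near zero and has $0\le\vartheta'\le1$. Define
\begin{equation}
\eta(y)=\eta_N(\vartheta(|y|)),\qquad \xi=x-\eta(y).
\end{equation}
By (a), $v(\eta,y)+\sqrt{1+|\nabla\eta|^2}\le0$ for all $y$. Along a future-directed causal curve we then have $\dot\xi\le v+\sqrt{1+|\nabla\eta|^2}\le C|\xi|$. Hence no such curve leaves the region $\xi\le0$.

\section{Propagation of light rays and waves}\label{sec:waves}

Let $D=\partial_t+v\partial_x$ be the four-velocity of the freely falling observers normal to the $t$ slices. The Klein-Gordon operator is
\begin{equation}
P=D^2+v_xD-\partial_x^2-\nabla_y^2+m^2,\qquad m\ge0 .
\end{equation}
On a slice we use the norm and the product
\begin{equation}
\|\varphi\|_t^2=\int\big(|D\varphi|^2+|\nabla\varphi|^2+|\varphi|^2\big)\,dx\,d^ny,\qquad
\Omega_t(\varphi,\psi)=\int(\varphi D\psi-\psi D\varphi)\,dx\,d^ny .
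\end{equation}
The product obeys $\dot\Omega_t=\int(\varphi P\psi-\psi P\varphi)$. By (a), the standard energy estimate holds with a constant $K$ that depends only on $v$ and $m$:
\begin{equation}\label{eq:energy}
\|\varphi\|_t\le e^{K(t-s)}\|\varphi\|_s+\int_s^t e^{K(t-t')}\|P\varphi(t')\|_{L^2}\,dt',\qquad t\ge s .
\end{equation}
It remains true with all norms restricted to one of the regions $x\ge\bar x(t)$, because energy can only flow out of such a region. Higher derivatives obey similar estimates with larger constants.

We fix a small $\delta$ with $0<\delta<\min(1,\kappa/2)$, which will be sent to zero at the very end. We then choose $N$, and a further large number $M$, such that
\begin{equation}\label{eq:choices}
2N\delta\ge\kappa+\delta,\qquad M>K+n+2,\qquad M\delta>K+\kappa+n\lambda+n .
\end{equation}

\subsection{Light rays near the front tip}\label{sec:rays}

The exponent in Eq.~\eqref{eq:main} has a simple heuristic explanation, which is not used in the proof. Near the front tip a right-going ray is blueshifted as $e^{\kappa t}$. Its distance from the axis obeys $\ddot y+\kappa\dot y=(\kappa/R)y$, whose exponents are $\lambda$ and $-(\kappa+\lambda)$ \cite{aero}. So a fraction $e^{-n\lambda t}$ of a beam is still near the tip at time $t$, and it carries an energy of order $e^{(\kappa-n\lambda)t}$.

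Ordinary geometric optics cannot justify this count. At a fixed initial frequency, its error bound eventually exceeds the exponentially small part of the wave that we wish to follow. We shall instead measure the wave by its product with test waves whose errors decay faster than $e^{-Kt}$.

\subsection{A wave from the rear tip to the front tip}\label{sec:tips}

In Appendix~\ref{app:progressing} we construct two real progressing waves,
\begin{align}
\Psi_2&=\sum_{j=0}^J e^{(\mu-j\kappa)t}\,a_j(x,y)\,F_j(\Theta_2),& \Theta_2&=e^{\kappa t}\sigma(x,y),\label{eq:Psi2}\\
\Psi_1&=\sum_{j=0}^J e^{-(\tilde\mu-j\kappa_1)t}\,\tilde a_j(x,y)\,G_j(\Theta_1),& \Theta_1&=e^{-\kappa_1t}\tilde\sigma(x,y).\label{eq:Psi1}
\end{align}
The first converges on the front tip as $t\to+\infty$, and the second emerges from the rear tip at $t=-\infty$. Here $\mu=n(\kappa+\lambda)/2$, and $\tilde\mu$ is the corresponding constant for the rear tip. The functions $F_j$ and $G_j$ are the $j$th primitives of $F_0$ and $G_0$ that vanish near $-\infty$. The amplitudes are smooth and compactly supported, and $a_0,\tilde a_0>0$ at the point $x_*=0$ of the axis. On the supports of the amplitudes the phases are smooth and satisfy
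\begin{equation}\label{eq:phases}
\Theta_2\le-e^{\kappa u}-c\,e^{\kappa t}|y|^2\quad(x\le x_2),\qquad
\Theta_1\le-e^{-\kappa_1u}-c\,e^{-\kappa_1t}|y|^2\quad(x\ge x_1),
\end{equation}
with equality on the axis. Also $\partial_x\tilde\sigma<0$ at the rear tip.

Take a smooth $\beta\ge0$ with support $[0,2]$ and $\beta'>0$ on $(0,1)$. For small $\varepsilon>0$ put
\begin{equation}
F_0(\theta)=\beta\Big(\frac{\theta+e^{\kappa\varepsilon}}{\kappa\varepsilon}\Big),\qquad
G_0(\theta)=\beta\Big(\frac{\theta+1}{\kappa_1\varepsilon}\Big).
\end{equation}
Both are supported in $(-2,0)$. By Eq.~\eqref{eq:phases}, $\Psi_2$ vanishes for $u>\varepsilon$ and $\Psi_1$ vanishes for $u<0$. For $J$ large enough, Appendix~\ref{app:progressing} gives
\begin{align}
\|P\Psi_2\|_{L^2(x\le x_2)}&\le C_\varepsilon e^{-Mt},& \|P\Psi_2\|_{L^2(u\ge0)}&\le C\varepsilon^Me^{-Mt}& &(t\ge0),\label{eq:res2}\\
\|P\Psi_1\|_{L^2(x\ge x_1)}&\le C_\varepsilon e^{Mt},& \|P\Psi_1\|_{L^2(u\le\varepsilon)}&\le C\varepsilon^Me^{Mt}& &(t\le0),\label{eq:res1}
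\end{align}
with $C$ independent of $\varepsilon$.

For the rest of this section we work in $x\ge x_1$, where the forward evolution is autonomous. For $t\le0$, subtract from $\Psi_1$ the retarded solution with source $P\Psi_1$. The Duhamel integral from $-\infty$ converges because $M>K$. Continuing the result to $t>0$, we obtain an exact real solution $\psi$ of finite energy, with
\begin{equation}\label{eq:psi}
\|\psi-\Psi_1\|_t\le C_\varepsilon e^{Mt}\qquad(t\le0).
\end{equation}
It is supported in $u\ge0$. At early times this region lies inside $\xi\le0$, so $\psi$ is supported in $\xi\le0$ at all times.

For any finite-energy solution $\varphi$ that vanishes in $x\ge x_2$, define its amplitude at the front tip by
\begin{equation}\label{eq:Q}
Q[\varphi]=\lim_{t\to\infty}\Omega_t(\Psi_2,\varphi)=\Omega_0(\Psi_2,\varphi)-\int_0^\infty\! dt\int\varphi\,P\Psi_2 .
\end{equation}
By Eqs.~\eqref{eq:energy} and \eqref{eq:res2}, the limit exists and $|Q[\varphi]|\le C_\varepsilon\|\varphi\|_0$.

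We now show that $Q[\psi]\neq0$. For $\varphi=\psi$, both integrands in Eq.~\eqref{eq:Q} are supported in $0\le u\le\varepsilon$. On that set $\|\Psi_1\|_0$ and $\|\Psi_2\|_0$ are $O(1/\varepsilon)$. The energy estimate in the region $u\le\varepsilon$ gives $\|\psi-\Psi_1\|_0\le C\varepsilon^M$ there, and then $\|\psi\|_t\le Ce^{Kt}/\varepsilon$ for $t\ge0$. Therefore
\begin{equation}
Q[\psi]=\Omega_0(\Psi_2,\Psi_1)+O(\varepsilon^{M-1}).
\end{equation}
In the remaining product put $u=\varepsilon s$ and $y=\sqrt\varepsilon\,Y$. By Eq.~\eqref{eq:phases}, $s$ and $Y$ are bounded on the common support, where $F_j$ and $G_j$ are $O(\varepsilon^j)$. As $\varepsilon\to0$, the arguments of $\beta$ in $G_0$ and $F_0$ tend to $s_1=s-c_1|Y|^2$ and $s_2=1-s-c_2|Y|^2$, with $c_1,c_2>0$. Since $Du=1/V$ on the axis and $|dx|=V|du|$, we find
\begin{equation}
\Omega_0(\Psi_2,\Psi_1)=\varepsilon^{n/2}\Big\{a_0\tilde a_0\int\big[\beta(s_2)\beta'(s_1)+\beta(s_1)\beta'(s_2)\big]\,ds\,d^nY+o(1)\Big\},
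\end{equation}
with the amplitudes evaluated at $x_*=0$, $y=0$. The integral is positive, because $s_1+s_2\le1$ forces both arguments into $[0,1]$. We fix $\varepsilon$ so small that $Q[\psi]>0$.

The quantum argument will need a profile that is analytic in time. We therefore average with a normalized Gaussian $g$:
\begin{equation}\label{eq:Phi}
\Phi(t,x,y)=\int g(s)\,\psi(t-s,x,y)\,ds .
\end{equation}
The integral converges because $\|\psi\|_t\le Ce^{C|t|}$. The function $s\mapsto Q[\psi(\cdot-s)]$ is continuous, exponentially bounded, and positive at $s=0$. Hence $Q[\Phi]>0$ if $g$ is narrow enough, and we fix such a $g$. The solution $\Phi$ is real and is supported in $\{x\le x_2,\ \xi\le0\}$.

\subsection{The wave on the front wall}\label{sec:wall}

The test wave $\Psi_2$ probes $\Phi$ only within a distance of order $e^{-\kappa t/2}$ of the axis. To detect the energy spread over the wall, we use a beam that first contracts like $\Psi_2$ and then widens until a chosen time $T$. Its width $w$ is given by
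\begin{equation}\label{eq:w}
w(t)^2=\gamma^{-1}\big[e^{-\kappa t}+e^{2\lambda(t-T)-2\delta T}\big],\qquad\gamma=\kappa+2\lambda .
\end{equation}
Note that $w\le Ce^{-\delta t}$ for $t\le T$. In Appendix~\ref{app:beam} we construct smooth real functions $\Psi^T$ on $\{t_1\le t\le T,\ \xi\le0\}$, supported in
\begin{equation}
\Lambda_t=\{-2e^{-\kappa t}\le\xi\le0,\ |y|\le2w(t)\},
\end{equation}
with the following properties, where $t_1$ and $C$ are independent of $T$:
\begin{align}
|\Psi^T|+e^{-\kappa t}|D\Psi^T|&\le Ce^{n\lambda t/2}w^{-n},\label{eq:b1}\\
\|P\Psi^T(t)\|_{L^2}&\le Ce^{-(K+1)t},\label{eq:b2}\\
\limsup_{T\to\infty}\|\Psi^T-\Psi_2\|_t&\le Ce^{-(K+1)t}.\label{eq:b3}
\end{align}
The norms are taken over $\{x\le x_2,\ \xi\le0\}$. Since $\Phi$ is a solution across $\xi=0$ and vanishes beyond it, no boundary terms arise below.

By Eqs.~\eqref{eq:energy} and \eqref{eq:b2}, $\Omega_t(\Psi^T,\Phi)$ changes by at most $Ce^{-t_0}$ on an interval $t_0\le t\le T$. By Eqs.~\eqref{eq:Q} and \eqref{eq:b3}, its value at $t_0$ is within $Ce^{-t_0}$ of $Q[\Phi]$ once $T$ is large. Taking first $t_0$ and then $T$ large, we obtain $\Omega_t(\Psi^T,\Phi)\ge Q[\Phi]/2$ for $t_0\le t\le T$.

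Fix $d>0$. We average this inequality with a smooth weight $\alpha(t)\ge0$ of unit integral and fixed shape, supported in $(T-d,T)$. Integration by parts gives
\begin{equation}\label{eq:parts}
\tfrac12Q[\Phi]\le-\int\Phi\,\big[2\alpha D\Psi^T+(\dot\alpha+v_x\alpha)\Psi^T\big]\,dt\,dx\,d^ny .
\end{equation}
The volume of $\Lambda_t$ is $Ce^{-\kappa t}w^n$, and $w\ge ce^{-\delta T}$ on this interval. By Eq.~\eqref{eq:b1}, the squared $L^2$ norm of the bracket is at most $Ce^{(\kappa+n\lambda+n\delta)T}$. The Cauchy-Schwarz inequality now gives the classical estimate that we need: for all large $T$,
\begin{equation}\label{eq:classical}
\int_{T-d}^Tdt\int_{\Lambda_t}\Phi^2\,dx\,d^ny\ \ge\ c\,e^{-(\kappa+n\lambda+n\delta)T}.
\end{equation}

\section{Renormalized stress-energy tensor}\label{sec:rset}

Let $\hat\phi$ be the Hermitian Klein-Gordon field on $t>0$, with
\begin{equation}\label{eq:ccr}
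[\hat\phi(f),\hat\phi(f')]=-i\int f\,(G_{\rm ret}-G_{\rm adv})f' .
\end{equation}
For test functions supported in a time interval of fixed length, the energy estimate bounds this commutator by $C\|f\|_{L^2}\|f'\|_{L^2}$.

We take any Hadamard state, not necessarily pure or Gaussian, and write $\|B\|_\omega^2=\langle B^*B\rangle$. One example is the state that evolves from the Minkowski vacuum when the bubble is created smoothly from flat spacetime \cite{fsw}. We use two standard facts.
\begin{enumerate}
\item[(H1)] Two Hadamard two-point functions differ by a smooth symmetric kernel. The difference between the renormalized values of a quadratic observable is the coincidence limit of the corresponding derivatives of this kernel. The renormalization is local and covariant, so it commutes with translations in $t$ \cite{kaywald,wick}.
\item[(H2)] Let $f$ be a test function and $\theta$ a smooth real function. Suppose that $d\theta\ne0$ and $U^\mu\partial_\mu\theta\ge0$ on the support of $f$, for some future-directed timelike field $U$. Then $\|\hat\phi(fe^{is\theta})\|_\omega$ decays faster than any power as $s\to+\infty$, uniformly over compact families of such $f$ and $\theta$. This follows from the microlocal form of the Hadamard condition \cite{radzikowski}.
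\end{enumerate}

Let $h$ be a real test function supported in $t>0$, with $h(t_h,x_2,0)\neq0$ for some $t_h$. Its support may be as small or as large as we like. Write $z=(t,x,y)$ and $h_T(z)=h(t-T,x,y)$. The quantity in Eq.~\eqref{eq:main} is
\begin{equation}
E(T)=\int h_T^2\,\rho\,dz,\qquad\rho=\langle T_{\mu\nu}\rangle_{\rm ren}D^\mu D^\nu .
\end{equation}
For a real differential operator $X$ with smooth $t$-independent coefficients we also define
\begin{equation}
E_X(T)=\int h_T^2\,\langle(X\hat\phi)^2\rangle_{\rm ren}\,dz .
\end{equation}
Up to a constant, $E=\frac12\sum_XE_X$, where $X$ runs over $D$, $\partial_x$, the $\partial_{y_i}$ and $m$.

\subsection{A quantum energy inequality with remainder}\label{sec:qei}

We follow Fewster's argument \cite{fewster}, but keep the positive term that is usually discarded. By a partition of unity, $h^2$ is a finite sum of squares of test functions with small supports. So suppose for now that a constant vector $U$ is future-directed and timelike on the support of $h$. For a covector $p$ define
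\begin{equation}
B_T(p)=\int h_T\,e^{ip\cdot z}\,X\hat\phi\,dz .
\end{equation}
Apply (H1) to the state and its translate by $T$. The function $\|B_T(p)\|_\omega^2-\|B_0(p)\|_\omega^2$ is the Fourier transform, at $(p,-p)$, of a smooth, symmetric, compactly supported kernel. It is therefore even in $p$, and its integral is $(2\pi)^{n+2}$ times the integral of that kernel over the diagonal. Hence
\begin{equation}
E_X(T)-E_X(0)=\frac{2}{(2\pi)^{n+2}}\int_{U\cdot p\ge0}\big[\|B_T(p)\|_\omega^2-\|B_0(p)\|_\omega^2\big]\,dp .
\end{equation}
By (H2), the second term is integrable over this half-space. It does not depend on $T$, so
\begin{equation}\label{eq:qei}
E_X(T)+C\ \ge\ \frac{2}{(2\pi)^{n+2}}\int_{U\cdot p\ge0}\|B_T(p)\|_\omega^2\,dp\ \ge\ 0 .
\end{equation}

Thus the contribution of each $X$, and of each piece of the partition, is bounded below uniformly in $T$. It suffices to prove growth for one of them. From now on, $h$ is a piece that is nonzero at $(t_h,x_2,0)$ and is supported in $x>x_1$.

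\subsection{The quantum state at the rear tip}\label{sec:rear}

We next construct an operator that almost annihilates the state, and whose commutator with the field in $x>x_1$ is, up to a factor $-i$ and a small error, a time translate of the \emph{real} solution $\Phi$.

Let $\bar\Psi$ be the Gaussian average of $\Psi_1$, defined as in Eq.~\eqref{eq:Phi}. For $t\ge0$ both $\psi$ and $\Psi_1$ grow at most exponentially. With Eq.~\eqref{eq:psi}, this gives $\|\psi-\Psi_1\|_t\le C(e^{Mt}+e^{M't})$ for all $t$ and some $M'\ge M$. Averaging, we find in $x\ge x_1$
\begin{equation}\label{eq:bar}
\|\Phi-\bar\Psi\|_t\le Ce^{Mt}\qquad(t\le0).
\end{equation}
The function $\bar\Psi$ has the form \eqref{eq:Psi1}, with $G_j$ replaced by
\begin{equation}
H_j(\theta)=\int g(s)\,e^{(\tilde\mu-j\kappa_1)s}\,G_j(e^{\kappa_1s}\theta)\,ds\qquad(\theta\le0).
\end{equation}
These satisfy $H_j'=H_{j-1}$ and $H_j(-\infty)=0$. Putting $\theta=-e^{\kappa_1\zeta}$, we have
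\begin{equation}
H_0=\int g(s-\zeta)\,e^{\tilde\mu(s-\zeta)}\,G_0(-e^{\kappa_1s})\,ds ,
\end{equation}
where $s$ runs over a compact interval. This is an entire function of $\zeta$, with Gaussian decay in every horizontal strip.

It follows that $H_0$ continues analytically to the upper half of the $\theta$ plane. Up to the real axis, each of its derivatives is bounded by $Ce^{-c\ln^2|\theta|}$. The boundary value is thus a Schwartz function on the whole real line, of the form $\int_0^\infty\hat H_0(s)e^{is\theta}ds$. Its Fourier transform is smooth and supported in $s\ge0$, so it vanishes to infinite order at $s=0$. Consequently
\begin{equation}\label{eq:Hj}
H_j(\theta)=\int_0^\infty(is)^{-j}\hat H_0(s)\,e^{is\theta}\,ds
\end{equation}
extends each $H_j$, and also $H_{-1}=H_0'$, to a Schwartz function that is real for $\theta\le0$. We use these extensions to define $\bar\Psi$ on both sides of $x=x_1$.

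At the rear tip $D\Theta_1=-e^{-\kappa_1t}\partial_x\tilde\sigma>0$. Choose a real cutoff $\chi(x,y)$, equal to $1$ near that tip, on whose support $D\Theta_1>0$, $x<x_2$ and $\xi<0$. Choose a smooth real step $\chi_0(t)$ from $0$ to $1$, with $\dot\chi_0$ supported in $(0,1)$. For a delay $\tau\ge1$ define
\begin{equation}
\mathcal J_\tau=[P,\chi_0]\big(\chi\,\bar\Psi(\cdot-\tau)\big),\qquad A_\tau=\hat\phi(\mathcal J_\tau),\qquad\varphi_\tau=G_{\rm ret}\mathcal J_\tau ,
\end{equation}
where $[P,\chi_0]=2\dot\chi_0D+\ddot\chi_0+v_x\dot\chi_0$. The source has the form
\begin{equation}
\mathcal J_\tau=\sum_{j=-1}^Je^{(\tilde\mu-j\kappa_1)\tau}\,f_j(z)\,H_j(e^{\kappa_1\tau}\Theta_1),
\end{equation}
with test functions $f_j$ that do not depend on $\tau$.

Insert Eq.~\eqref{eq:Hj} and apply (H2). For every $l$,
\begin{equation}
\big\|\hat\phi\big(f_jH_j(e^{\kappa_1\tau}\Theta_1)\big)\big\|_\omega\le C_l\int_0^\infty s^{-j}|\hat H_0(s)|\,(se^{\kappa_1\tau})^{-l}\,ds\le C_l'\,e^{-l\kappa_1\tau}.
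\end{equation}
Moreover $\|A_\tau^*\|_\omega^2\le\|A_\tau\|_\omega^2+C\|\mathcal J_\tau\|_{L^2}^2$, by the commutation relation. Therefore
\begin{equation}\label{eq:A}
\|A_\tau\|_\omega=O(e^{-l\tau})\ \text{ for every }l,\qquad\|A_\tau^*\|_\omega\le Ce^{(\tilde\mu+\kappa_1)\tau}.
\end{equation}
The exponent $\tilde\mu+\kappa_1$ depends only on the geometry, and not on $\delta$.

The function $\varphi_\tau$ is smooth and vanishes for $\xi\ge0$. It is \emph{real in $x\ge x_1$}: the source is real there, and the complex part of the source lies behind the barrier $x=x_1$.

Finally we compare $\varphi_\tau$ with $\chi_0\Phi(\cdot-\tau)$, which in $x\ge x_1$ is the retarded solution with source $[P,\chi_0]\Phi(\cdot-\tau)$. In that region $\tilde\sigma\le-c$ on the support of $(1-\chi)\tilde a_j$. Since the $H_j$ are Schwartz functions, the effect of the cutoff $\chi$ is smaller than any exponential in $\tau$. Equations \eqref{eq:bar} and \eqref{eq:energy} then give, in $x\ge x_1$,
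\begin{equation}\label{eq:close}
\|\varphi_\tau-\Phi(\cdot-\tau)\|_t\le Ce^{Kt-M\tau}\qquad(t\ge1).
\end{equation}

\subsection{RSET at the front tip}\label{sec:front}

Take $\tau=\delta T$ and $X=\partial_x^r$ with $r\ge1$, and define
\begin{equation}
\Gamma_r=(2r-1)\kappa-n\lambda .
\end{equation}
Choose $d$ so that $h^2\ge c$ near the front tip for $t_h-d\le t\le t_h$. We apply Eq.~\eqref{eq:classical} with $T$ replaced by $T+t_h-\tau$. By Eq.~\eqref{eq:close} and the last condition in Eq.~\eqref{eq:choices}, the same lower bound holds for $\varphi_\tau$ on the region translated by $\tau$. For large $T$ we have $h_T^2\ge c$ on that region.

At fixed $t$ and $y$ the region is an interval of length at most $Ce^{-\kappa(T-\tau)}$, and $\varphi_\tau$ vanishes to all orders at its front end. Applying Poincar\'e's inequality $r$ times, we obtain
\begin{equation}\label{eq:growth}
\int h_T^2\,(X\varphi_\tau)^2\,dz\ \ge\ c\,e^{(\Gamma_r-n\delta)(1-\delta)T}.
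\end{equation}

We now bound the same integral from above by the quantum observable. For $T>1$ the support of $h_T$ is later than that of $\mathcal J_\tau$, so Eq.~\eqref{eq:ccr} gives
\begin{equation}
[B_T(p),A_\tau]=-iI(p),\qquad I(p)=\int h_T\,e^{ip\cdot z}\,X\varphi_\tau\,dz .
\end{equation}
Positivity of the state implies
\begin{equation}
|I(p)|\le\|B_T^*\|_\omega\|A_\tau\|_\omega+\|A_\tau^*\|_\omega\|B_T\|_\omega .
\end{equation}
The commutation relation also gives $\|B_T^*\|_\omega^2\le\|B_T\|_\omega^2+C(1+|p|)^{2r}$, uniformly in $T$. With Eq.~\eqref{eq:A} we find
\begin{equation}\label{eq:I}
|I(p)|^2\le Ce^{2(\tilde\mu+\kappa_1)\delta T}\|B_T(p)\|_\omega^2+C\|A_\tau\|_\omega^2\,(1+|p|)^{2r}.
\end{equation}

Because $h_TX\varphi_\tau$ is real, $|I(p)|$ is even in $p$. The half-space $U\cdot p\ge0$ that appears in Eq.~\eqref{eq:qei} therefore carries exactly half of $\int|I|^2dp$.

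The higher energy estimates give $\int|p|^2|I|^2dp\le Ce^{2C_1T}$ for some $C_1$. So the region $|p|>e^{C_1T}$ contributes $O(1)$ to $\int|I|^2dp$. On the rest of the half-space we use Eq.~\eqref{eq:I}. The integral of its last term tends to zero, since $\|A_\tau\|_\omega$ decays faster than any exponential in $T$. Plancherel's theorem and Eq.~\eqref{eq:qei} then give
\begin{equation}\label{eq:transfer}
\int h_T^2\,(X\varphi_\tau)^2\,dz\le Ce^{2(\tilde\mu+\kappa_1)\delta T}\,[E_X(T)+C].
\end{equation}
Combining Eqs.~\eqref{eq:growth} and \eqref{eq:transfer}, we have for all large $T$
\begin{equation}
E_X(T)\ge c\exp\Big\{\big[(\Gamma_r-n\delta)(1-\delta)-2(\tilde\mu+\kappa_1)\delta\big]T\Big\}-C .
\end{equation}
The left-hand side does not depend on $\delta$, which can be taken arbitrarily small. We conclude that, \emph{in every Hadamard state and for every $r$ with $\Gamma_r>0$,}
\begin{equation}\label{eq:general}
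\liminf_{T\to\infty}\frac1T\ln\int h_T^2\,\big\langle(\partial_x^r\hat\phi)^2\big\rangle_{\rm ren}\,dz\ \ge\ (2r-1)\kappa-n\lambda .
\end{equation}
The other terms in $E(T)$ are bounded below by Eq.~\eqref{eq:qei}. The case $r=1$ therefore proves Eq.~\eqref{eq:main}.

\subsection{Sharper tips}\label{sec:sharp}

Two conclusions remain available when $\kappa\le n\lambda$.

First, $\Gamma_r>0$ for large $r$, whatever the value of $R$. In a stationary state the integral in Eq.~\eqref{eq:general} would be constant. Hence \emph{no geometry satisfying (a) and (b) admits a stationary Hadamard state}.

Second, there is a pointwise bound for generic states. Fix a large $\tau$ and let $\varphi=\mathrm{Re}\,\varphi_\tau(\cdot+\tau)$. This is a smooth solution on $t>0$ that vanishes for $x\ge x_2$. By Eq.~\eqref{eq:close}, $Q[\varphi]=Q[\Phi]+O(e^{(K-M)\tau})>0$. Equation \eqref{eq:parts} then holds at late times with $\varphi$ and $\Psi_2$ in place of $\Phi$ and $\Psi^T$. The bracket is $O(e^{(\mu+\kappa)T})$, and it is supported where $x_2-x$ and $|y|^2$ are $O(e^{-\kappa T})$. So $|\varphi|\ge ce^{-n\lambda T/2}$ somewhere in that region. By the mean value theorem, the classical energy density $\rho_\varphi$ reaches $c\,e^{(2\kappa-n\lambda)T}$ there.

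Now displace any Hadamard state by $\hat\phi\to\hat\phi+s\varphi$, with $s$ real. The new state is Hadamard, and its energy density is a quadratic polynomial in $s$ with leading coefficient $\rho_\varphi$. Three values of $s$ determine that coefficient. Hence, for all but at most two values of $s$,
\begin{equation}\label{eq:pointwise}
\limsup_{t\to\infty}\ e^{-(2\kappa-n\lambda)t}\sup|\rho|>0,
\end{equation}
where the supremum is over any fixed neighborhood of the front tip. This is the higher-dimensional counterpart of the law $e^{2\kappa t}$ of \cite{flb}.

\section{Summary and discussion}\label{sec:summary}

For a bubble in $3+1$ dimensions we have shown the following.
\begin{itemize}
\item If $\kappa R>4/3$, the averaged energy at the front tip grows in every Hadamard state, with exponent at least $2\kappa-\sqrt{\kappa^2+4\kappa/R}$. This is at least $\kappa-2/R$.
\item If $\kappa R>1/2$, the energy density near the tip is exponentially unbounded for generic states, in the sense of Eq.~\eqref{eq:pointwise}.
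\item For every $\kappa R$, some local quadratic observable grows exponentially in every Hadamard state, and no Hadamard state is stationary.
\end{itemize}

Alcubierre's profile has $f\simeq\frac12[1-\tanh(\ell/\Delta)]$ at a signed distance $\ell$ from the middle of a wall of thickness $\Delta\ll R$. This gives $\kappa\simeq2(1-1/v_0)/\Delta$. Unless $v_0$ is very close to $1$, we have $\kappa R\gg1$, and the transverse dimensions lower our exponent only by a relative amount of order $\Delta/R$.

When $\kappa>n\lambda$, such a bubble cannot persist as a solution of the semiclassical Einstein equations. The geometric side of these equations, averaged with $h_T^2$, does not depend on $T$. The other matter present would thus have to supply an exponentially growing negative energy. By Eq.~\eqref{eq:qei}, no finite collection of minimally coupled free scalar fields in Hadamard states can do this.

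Our result agrees with the geodesic analysis of \cite{aero}, but not with the estimate of the energy made there. A ray that starts at a distance $y_0$ from the axis stays near the tip for a time of order $\lambda^{-1}\ln(1/y_0)$, and this logarithm was taken as a guide to the energy profile. The blueshift, however, is exponential in that time and scales as $y_0^{-\kappa/\lambda}$. This power is not integrable over $d^ny_0$ when $\kappa>n\lambda$. In the $2+1$ dimensional setting of \cite{aero}, the condition is $\kappa R>1/2$. The suggestion made there that a sharper tip weakens the instability is consistent with our exponents.

Our statements are lower bounds. We have not proved that the exponents are optimal, although the ray count of Sec.~\ref{sec:rays} suggests it. Nor have we proved that the averaged energy can stay bounded when $\kappa\le n\lambda$. The time at which the growth sets in depends on the state and has not been estimated. Finally, we have treated a relativistic test field on a bubble of constant velocity. The effects of high-frequency dispersion \cite{coutant} and of varying trajectories \cite{aero} on the four-dimensional RSET remain open, as does the outcome of the backreaction.

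\appendix

\section{Progressing waves at the tips}\label{app:progressing}

We construct $\Psi_2$. The wave $\Psi_1$ then follows from the reflection $(t,x)\to(-t,-x)$, which preserves (a) and (b), exchanges the tips and reverses $u$. The phase may be multiplied by a positive constant to obtain the normalization in Eq.~\eqref{eq:phases}.

For an amplitude $A$ and a profile $F$,
\begin{align}
P[AF(\Theta_2)]&=A\big[(D\Theta_2)^2-|\nabla\Theta_2|^2\big]F''+(\mathcal TA)F'+(PA)F,\\
\mathcal TA&=2D\Theta_2\,DA-2\nabla\Theta_2\cdot\nabla A+A\,(P-m^2)\Theta_2 .
\end{align}
With $A_j=e^{(\mu-j\kappa)t}a_j$, we impose
\begin{equation}\label{eq:hier}
\kappa\sigma+v\sigma_x+\sqrt{\sigma_x^2+|\nabla_y\sigma|^2}=0,\qquad\mathcal TA_0=0,\qquad\mathcal TA_j=-PA_{j-1}.
\end{equation}
We solve these equations as formal series $\sigma=\sum_l\sigma_l(x)|y|^{2l}$ and $a_j=\sum_la_{jl}(x)|y|^{2l}$. The coefficients are required to be smooth on an open interval containing $(x_1,x_2]$.

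At lowest order $V\sigma_0'=-\kappa\sigma_0$. Since $\kappa/V+1/(x-x_2)$ is smooth at $x_2$, the solution $\sigma_0=-e^{-\kappa x_*}$ extends smoothly through $x_2$, with $\sigma_0'>0$ and $\sigma_0'(x_2)=1$.

At the next order, writing $\sigma_1=-\frac12k\sigma_0'$, we find the Riccati equation
\begin{equation}
Vk'=V'k+k^2-b .
\end{equation}
The planar system $\dot x=V$, $\dot k=V'k+k^2-b$ has a saddle at $(x_2,\kappa+\lambda)$, with eigenvalues $-\kappa$ and $\kappa+2\lambda$. Its unstable direction is the $k$ axis. Its stable manifold is therefore the graph of a smooth solution $k(x)$ with $k(x_2)=\kappa+\lambda$.

This solution stays finite and positive on all of $(x_1,x_2]$. Indeed,
\begin{equation}
(k/V)'=(k^2-b)/V^2\ge-b/V^2,\qquad(V/k)'=-1+b/k^2\ge-1 .
\end{equation}
As $x$ decreases, the first inequality bounds $k/V$ from above and the second bounds $V/k$ from above, on every compact subinterval of $(x_1,x_2)$.

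The remaining equations are linear. On the axis $D\Theta_2=-e^{\kappa t}\sigma_0'$ and $(P-m^2)\Theta_2=nk\,e^{\kappa t}\sigma_0'$. Equation \eqref{eq:hier} becomes
\begin{equation}
V\sigma_l'-(2lk-\kappa)\sigma_l=\dots\quad(l\ge2),\qquad
Va_{jl}'-\big[j\kappa-\mu+(2l+\tfrac n2)k\big]a_{jl}=\dots,
\end{equation}
where the dots stand for smooth terms determined at earlier steps. The equation for $a_{00}$ is homogeneous, and its bracket vanishes at $x_2$ by the choice of $\mu$. It has a smooth positive solution with $a_{00}(x_2)=1$.

Every other equation has the form $Vf'-qf=e$, with $q_0=q(x_2)>0$. The integrating factor $\exp\int(q-q_0)\,dx/V$ is smooth and reduces it to the case $q=q_0$. In the coordinate $\sigma_0$ we have $V\partial_x=-\kappa\sigma_0\partial_{\sigma_0}$, and a smooth solution is
\begin{equation}
f(\sigma_0)=-\frac1\kappa\int_0^1s^{q_0/\kappa-1}\,e(s\sigma_0)\,ds .
\end{equation}

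By Borel's lemma there are smooth functions $\sigma$ and $a_j$ with these Taylor series in $y$. We multiply the $a_j$ by a cutoff that equals $1$ near the closed axial segment from $x_*=-1$ to $x_2$, and that vanishes for $x_*\le-2$. Since $k>0$, the cutoff can be taken so narrow that $\sigma\le\sigma_0-c|y|^2$ on its support. This is Eq.~\eqref{eq:phases}.

For $t\ge0$ the support of $\Psi_2$ lies in $x_*\ge-\varepsilon>-1$. There, up to and slightly beyond $x_2$,
\begin{equation}\label{eq:residual}
P\Psi_2=O(1)\,e^{(\mu-J\kappa)t}F_J(\Theta_2)+\sum_{j=-2}^{J-1}O(|y|^\infty)\,e^{(\mu-j\kappa)t}F_j(\Theta_2),
\end{equation}
where $F_{-1}=F_0'$ and $F_{-2}=F_0''$. On the support $\Theta_2\ge-e^{\kappa\varepsilon}$. For $x\le x_2$, Eq.~\eqref{eq:phases} then gives $|y|^2\le Ce^{-\kappa t}$. For $u\ge0$ it gives $|y|^2\le C\varepsilon e^{-\kappa t}$ and $0\le\Theta_2+e^{\kappa\varepsilon}\le C\varepsilon$, so that $F_j=O(\varepsilon^j)$. Taking $J\ge M$ and $J\kappa\ge M+\mu$ proves Eq.~\eqref{eq:res2}. If also $J\kappa_1\ge M+\tilde\mu$, the same argument proves Eq.~\eqref{eq:res1}.

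\section{A beam that contracts and then widens}\label{app:beam}

\subsection{Rescaled wave operator}

In the coordinates $(t,\xi,y)$ we write $P=P_0+P_1$, where
\begin{align}
P_0={}&-2\partial_\xi\Big(\partial_t-\kappa\xi\partial_\xi+\lambda y\cdot\nabla_y+\frac{n\lambda}2\Big)-\nabla_y^2,\\
P_1={}&\partial_t^2+v_x\partial_t+m^2+2(v+1)\partial_t\partial_\xi+\big(v^2-1-|\nabla\eta|^2-2\kappa\xi\big)\partial_\xi^2\nonumber\\
&+\big(2vv_x-2\kappa+\nabla^2\eta+n\lambda\big)\partial_\xi+2(\nabla\eta+\lambda y)\cdot\nabla_y\partial_\xi .
\end{align}
Near the tip, the coefficients of $\partial_t\partial_\xi$ and $\partial_\xi$ in $P_1$ are $O(|\xi|+|y|^2)$, and that of $\nabla_y\partial_\xi$ is $O(|y|^3)$. By the construction of $\eta$, the coefficient of $\partial_\xi^2$ is $O(\xi^2+|\xi||y|^2+|y|^{2N})$.

With $w$ as in Eq.~\eqref{eq:w}, introduce
\begin{equation}
Z=\frac yw,\qquad\Theta=e^{\kappa t}\xi-\frac12|Z|^2,\qquad\nu=\frac{e^{-\kappa t}}{w^2},\qquad\mathcal A=\frac{e^{n\lambda t/2}}{(\gamma w^2)^{n/2}} .
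\end{equation}
Then $0<\nu\le\gamma$, $\mathcal A\le e^{\mu t}$, and
\begin{equation}\label{eq:dots}
\frac{\dot w}w=\lambda-\frac\nu2,\qquad\dot\nu=\nu(\nu-\gamma),\qquad\frac{\dot{\mathcal A}}{\mathcal A}=\frac n2(\nu-\lambda).
\end{equation}
We also allow $T=\infty$, for which $\gamma w^2=e^{-\kappa t}$ and $\mathcal A=e^{\mu t}$. We work on the compact set
\begin{equation}
\mathcal K=\{-2\le\Theta\le-\tfrac12|Z|^2\}.
\end{equation}
It is the part of $\xi\le0$ where $\Theta\ge-2$, and it lies in $\Lambda_t$. For $t_1\le t\le T$, with $t_1$ large and independent of $T$, it lies so close to the tip that $\eta=\eta_N$ on it.

Changing variables with the help of Eq.~\eqref{eq:dots}, we obtain
\begin{equation}
L_T\equiv e^{-\kappa t}\mathcal A^{-1}P\mathcal A=L_T^0+\mathcal R_T,\qquad
L_T^0=-2\partial_\Theta\Big(\partial_t-\frac\nu2Z\cdot\nabla_Z\Big)-\nu\nabla_Z^2 ,
\end{equation}
where $L^0_T$ comes from $P_0$ and $\mathcal R_T$ from $P_1$. We seek $\Psi^T=\mathcal Af_T$, with $f_T$ and its derivatives bounded on $\mathcal K$ and
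\begin{equation}\label{eq:goal}
L_Tf_T=O(e^{-M_1t}),\qquad M_1=K+1+\kappa+\mu,
\end{equation}
uniformly in $T$.

On $\mathcal K$ we have $|x-x_2|+|y|\le Ce^{-\delta t}$. Replacing $v$ in $L_T$ by its Taylor polynomial at the tip, of high enough degree, therefore changes $L_Tf_T$ only by $O(e^{-M_1t})$. We make this replacement. The coefficients of $\mathcal R_T$ are then polynomials in $\Theta$, $Z$, $\nu$ and the three quantities
\begin{equation}
e^{-\kappa t},\qquad w^2,\qquad e^{\kappa t}w^{2N}.
\end{equation}
By the orders of vanishing listed above, every term contains at least one of these three. Each of them is $O(e^{-\delta t})$ for $t\le T$, together with all its time derivatives, by Eqs.~\eqref{eq:choices} and \eqref{eq:dots}.

\subsection{Iterative solution}

Let $\mathcal P$ be the space of polynomials in $Z$ whose coefficients are smooth real functions of $t$ and $\Theta\le0$ that vanish for $\Theta\le-2$. Both $L_T^0$ and $\mathcal R_T$ preserve $\mathcal P$. We say that a family $e_T\in\mathcal P$ belongs to $\mathcal P_a$, with $a>0$, if three conditions hold:
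\begin{itemize}
\item its degree in $Z$ is bounded independently of $T$;
\item each derivative of its coefficients is $O(e^{-at})$ on $t_1\le t\le T$, uniformly in $T$;
\item at fixed $t$, each such derivative tends to zero as $T\to\infty$, uniformly in $\Theta$.
\end{itemize}
The operator $\mathcal R_T$ maps $\mathcal P_a$ into $\mathcal P_{a+\delta}$.

The operator $L_T^0$ has a right inverse $\mathcal G$ that preserves $\mathcal P_a$. To solve $L_T^0f=e$, split $f$ and $e$ into parts $f_{(l)}$ and $e_{(l)}$ that are homogeneous of degree $l$ in $Z$. Starting from the highest degree, set
\begin{equation}
f_{(l)}(t,\Theta,Z)=\frac12\int_t^Tds\,\exp\Big(-\frac l2\int_t^s\nu\Big)\int_{-2}^\Theta d\Theta'\,\big[e_{(l)}+\nu\nabla_Z^2f_{(l+2)}\big](s,\Theta',Z).
\end{equation}
The exponential is at most $1$, because $\nu>0$. The bound $O(e^{-at})$ is therefore preserved, and so is the vanishing limit, by dominated convergence. Derivatives in $\Theta$ are estimated in the same way, and derivatives in $t$ follow from the differential equation.

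As the first approximation we use $\Psi_2$ itself. Write $e^{-\mu t}\Psi_2$ in the variables $(\Theta,Z)$ belonging to $T=\infty$, and put $\epsilon=e^{-\kappa t/2}$. Appendix~\ref{app:progressing} gives
\begin{equation}
\sigma=\xi-\tfrac12\gamma|y|^2+O(\xi^2+|\xi||y|^2+|y|^4).
\end{equation}
So $\Theta_2$ is a smooth function of $(\epsilon,\Theta,Z)$ that equals $\Theta$ at $\epsilon=0$. Its Taylor coefficients in $\epsilon$, and those of the $a_j$, are polynomials in $\Theta$ and $Z$. In $\{x\le x_2,\ \xi\le0\}$, the variables $\Theta$ and $Z$ are bounded on the support of $\Psi_2$, by Eq.~\eqref{eq:phases}. Since $\Theta_2\ge-e^{\kappa\varepsilon}>-2$ there, that part of the support lies in $\mathcal K$ for large $t$.

Let $f_\infty$ be the Taylor polynomial of $e^{-\mu t}\Psi_2$ in $\epsilon$. We take its degree so high that the remainder is $O(e^{-M_1t})$ on $\mathcal K$, with two derivatives. Then
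\begin{equation}
f_\infty\in\mathcal P,\qquad f_\infty=F_0(\Theta)+O(e^{-\kappa t/2}),\qquad L_\infty f_\infty=O(e^{-M_1t})\ \text{ on }\mathcal K .
\end{equation}
The last estimate follows from Eq.~\eqref{eq:residual} and $M>K+1$.

We now use the same function $f_\infty(t,\Theta,Z)$ for finite $T$. We have $L_T^0F_0(\Theta)=0$ for every $T$, and at fixed $t$ the coefficients of $L_T$ tend to those of $L_\infty$. Hence $(L_T-L_\infty)f_\infty\in\mathcal P_\delta$. Define
\begin{equation}
f^{[1]}=-\mathcal G(L_T-L_\infty)f_\infty,\qquad f^{[i+1]}=-\mathcal G\,\mathcal R_Tf^{[i]},\qquad f_T=f_\infty+\sum_{i=1}^{i_0}f^{[i]} .
\end{equation}
Then $f^{[i]}\in\mathcal P_{i\delta}$, and the sum telescopes:
\begin{equation}
L_Tf_T=L_\infty f_\infty+\mathcal R_Tf^{[i_0]} .
\end{equation}
For $i_0\delta\ge M_1$ this proves Eq.~\eqref{eq:goal}, and with it Eq.~\eqref{eq:b2}. The uniform bounds on $f_T$ and its derivatives give Eq.~\eqref{eq:b1}. Finally, at fixed $t$, $\Psi^T$ converges with its first derivatives to $e^{\mu t}f_\infty$ as $T\to\infty$. The choice of $f_\infty$ then gives Eq.~\eqref{eq:b3}.

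\end{document}
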